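\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\hfill$\Box$\par\vskip3mm}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf The threshold for extinction of the gradient in a viscous Hamilton-Jacobi equation with Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
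\maketitle

\noindent{\bf Abstract}\\
{\small We study $u_t-\Delta u=F(|\nabla u|)$ with Neumann boundary condition in a smooth bounded convex domain, where $F\ge0$ is concave and $F(0)=0$. All solutions become constant in finite time if and only if $\int_0 sF(s)^{-2}ds<\infty$. The necessity uses a mild regularity condition on $F$, unless the domain has a hyperplane of symmetry. The borderline nonlinearity is therefore $s|\log s|^{1/2}$, and not $s$. Near this borderline we find the exact decay law and the profile for an open set of data. For the equation $u_t-\Delta u=|\nabla u|$ we show that the exponential rate of convergence is at least $(1+\sqrt N)^{-2}$ in every convex domain. In $\rr^N$, $N\ge2$, every solution with nontrivial, nonnegative, compactly supported data converges to a constant at the exact rate $N/(N+1)^2$, with an explicit radial profile.}

\section{Introduction and main results}

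This paper is concerned with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u=F(|\nabla u|)&\mbox{in }(0,\infty)\times\Omega,\\
\partial_\nu u=0&\mbox{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)=\mu_0&\mbox{in }\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\rr^N$ is a bounded convex domain with $C^\infty$ boundary, $\mu_0\in C(\oO)$, and throughout
\begin{equation}\label{F}
\begin{array}{c}
F\mbox{ is concave on }[0,\infty),\quad F(0)=0,\quad F>0\mbox{ on }(0,\infty),\\
F(s)\le Cs^p\ \mbox{ on }[0,1]\mbox{ for some }C,p>0.
\end{array}
\end{equation}
The change $u\mapsto-u$ turns the source into an absorption, so both signs are covered.

Power nonlinearities $as^p$ have been studied extensively. In $\rr^N$, with $a<0$ and $p<1$, nonnegative solutions that decay fast enough vanish in finite time \cite{BLS,BLSS,G}, and the shrinking of their support is described in \cite{ILS}. The Dirichlet problem is treated in \cite{BDL}. The exponent $p=1$ is singled out in \cite{ILS} as critical and not fully understood; decay and growth estimates for it can be found in \cite{BRV,G,LS}. For the Neumann problem, Benachour and Dabuleanu proved the following dichotomy.

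\begin{teo}\label{t0}\cite{BD}
Let the right-hand side in \eqref{P} be $a|\nabla u|^p$, $a\ne0$. If $0<p<1$, every solution is constant after a finite time. If $p\ge1$, every solution tends uniformly to a constant, and the convergence is exponential when $p=1$.
\end{teo}

For $p>1$, Dominguez-de-Tena and Souplet \cite{DS} have since obtained exponential convergence, without convexity of $\Omega$. Two questions remain. Which property of $F$ is responsible for the extinction of the gradient? What are the rate and the profile of convergence in the critical case $p=1$?

For the first question one might expect the Osgood condition $\int_0ds/F(s)<\infty$, as for a zero order absorption. We show that the right condition is the strictly weaker one
\begin{equation}\label{I}
\int_0^1\frac{s\,ds}{F(s)^2}<\infty .
\end{equation}
Gradients of size $s$ feel a drift of size $F(s)/s$, and drift and diffusion together damp them at a rate of order $(F(s)/s)^2$. The two questions are thus closely linked.

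\medskip
We use the following notation. A solution is a function in $C([0,\infty)\times\oO)\cap C^{1,2}((0,\infty)\times\oO)$; there is exactly one, by Lemma \ref{l2}. We write $d$ for the diameter of $\Omega$, $M(t)$ and $m(t)$ for the maximum and minimum of $u(t)$, and
$$\Lambda(t)=\|\nabla u(t)\|_\infty,\qquad T^*=\inf\{t>0:\Lambda(t)=0\}\in[0,\infty],\qquad b(s)=\frac{F(s)}s .$$
By \eqref{F}, $F$ is nondecreasing and subadditive, and $b$ is nonincreasing. $F'$ is the right derivative, and $C_N$ denotes constants depending only on $N$. Finally,
\begin{equation}\label{const}
\lambda_*=\frac1{(1+\sqrt N)^2},\qquad \lambda_N=\frac N{(N+1)^2},\qquad \kappa=\frac1{N+1},\qquad \phi(r)=(1-\kappa r)e^{\kappa r}.
\end{equation}

Our first result is a gradient estimate whose decay rate does not depend on the domain.

\begin{teo}\label{t1}
Let $u$ solve \eqref{P}. Let $t_0,\sigma>0$ satisfy $\Lambda(t_0)\le\sigma$, and set $\beta=b(\sigma)$. Then
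\begin{align}
u_t&\ge\frac\beta4|\nabla u|-C_N\sigma\beta\,e^{-\lambda_*\beta^2(t-t_0)}&&\mbox{for }t\ge t_0+\beta^{-2},\label{LY}\\
\Lambda(t)&\le C_N\,\sigma\, e^{\beta d-\lambda_*\beta^2(t-t_0)}&&\mbox{for }t\ge t_0.\label{dec}
\end{align}
Moreover, for every $\rho>1$ and $t_0\le t<T^*$,
\begin{equation}\label{time}
t-t_0\le\frac{\rho^2}{\lambda_*}\int_{\Lambda(t)}^\sigma\frac{s\,ds}{F(s)^2}+\frac{C_N\,\rho}{\rho-1}\Big(\frac d\beta+\frac1{\beta^2}\Big).
\end{equation}
\end{teo}

The next theorem answers the first question.

\begin{teo}\label{t2}
\begin{itemize}
\item[$i)$] If \eqref{I} holds, then $T^*<\infty$ for every $\mu_0\in C(\oO)$.
\item[$ii)$] Suppose that \eqref{I} fails. Suppose also that $\Omega$ has a hyperplane of symmetry, or that $F(s)/s-F'(s)$ has a limit in $[0,\infty]$ as $s\to0$. Then $T^*=\infty$ for some $\mu_0\in C(\oO)$.
\end{itemize}
\end{teo}

The limit in $ii)$ exists, for instance, whenever $F$ is built from powers, logarithms and exponentials. In a domain without symmetry, $ii)$ rests on the following description of an open set of solutions.

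\begin{teo}\label{t3}
Let $N\ge2$.
\begin{itemize}
\item[$i)$] Assume that $b(s)\to\infty$ and $b(s)-F'(s)\to0$ as $s\to0$. There is a nonempty open set of data in $C(\oO)$ for which $T^*<\infty$ if and only if \eqref{I} holds, and for which, as $t\to T^*$,
$$\int_0^{\Lambda(t)}\frac{s\,ds}{F(s)^2}\sim\lambda_N(T^*-t)\ \mbox{ if \eqref{I} holds},\qquad
\int_{\Lambda(t)}^1\frac{s\,ds}{F(s)^2}\sim\lambda_Nt\ \mbox{ otherwise}.$$
If $c$ is the limit of such a solution, there are points $x(t)\in\partial\Omega$ such that
$$\frac{u\big(t,x(t)+y/b(\Lambda(t))\big)-c}{u(t,x(t))-c}-\phi(|y|)\longrightarrow0\qquad\mbox{as }t\to T^*,$$
uniformly for bounded $y$ such that the left-hand side is defined.
\item[$ii)$] Let $F(s)=as$ and $\eta>0$. If $a$ is large enough, there is a nonempty open set of data for which $e^{-(\lambda_N+\eta)a^2t}\le\Lambda(t)\le e^{-(\lambda_N-\eta)a^2t}$ for all large $t$.
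\end{itemize}
\end{teo}

In the whole space, the same rate and profile govern all nonnegative compactly supported data, with no symmetry assumption.

\begin{teo}\label{t4}
Let $N\ge2$ and let $u$ be the bounded solution of $u_t-\Delta u=|\nabla u|$ in $(0,\infty)\times\rr^N$ with continuous, compactly supported data $\mu_0\ge0$, $\mu_0\not\equiv0$. There are $c\in\rr$, $A>0$ and $x_0\in\rr^N$ such that
$$e^{\lambda_Nt}\big(u(t,x)-c\big)\longrightarrow A\,\phi(|x-x_0|)\qquad\mbox{as }t\to\infty,$$
locally uniformly in $\rr^N$.
\end{teo}

\begin{rem}\rm
For $F(s)=as$, \eqref{dec} gives the rate $\lambda_*a^2$ in every convex domain, however large. By Theorem \ref{t3}, the best constant valid for all domains and all data lies in $[\lambda_*,\lambda_N]$ when $N\ge2$. The two ends are equivalent as $N\to\infty$, but we do not determine this constant. Also, Theorem \ref{t2} $ii)$ does not assert that $T^*=\infty$ for every nonconstant $\mu_0$.
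\end{rem}

Theorems \ref{t2} and \ref{t3} immediately give the following.

\begin{cor}
Let $F(s)=s|\log s|^q$ for small $s$, with $q>0$. All solutions of \eqref{P} become constant in finite time if and only if $q>1/2$. If $N\ge2$ and $q<1$, then for a nonempty open set of data
$$\begin{array}{ll}
|\log\Lambda(t)|\sim\big((1-2q)\lambda_Nt\big)^{1/(1-2q)}&\mbox{if }q<1/2,\\[1mm]
\log|\log\Lambda(t)|\sim\lambda_Nt&\mbox{if }q=1/2,\\[1mm]
|\log\Lambda(t)|\sim\big((2q-1)\lambda_N(T^*-t)\big)^{-1/(2q-1)}&\mbox{if }q>1/2.
\end{array}$$
\end{cor}

As in \cite{BD}, we use Bernstein's method and the convexity of $\Omega$. We apply the method to a combination of $u_t$ and $|\nabla u|$, in the spirit of Li and Yau \cite{LY}; the new point is a combination that yields exponential decay. Summing the times spent between successive levels is an idea of Kondratiev and V\'eron \cite{KV}. The factor $\log^{1/2}$ also occurs, as a growth condition at infinity, in control theory \cite{DFGZ}. For radially decreasing solutions the equation with $p=1$ is linear, a fact exploited in \cite{BRV}. With our sign the linear operator is conjugate to the Hamiltonian of the hydrogen atom, and $\phi$ corresponds to an excited state. The moving plane argument for Theorem \ref{t4} follows the scheme of Pol\'a\v cik \cite{Po}, applied here to a solution normalized by its own vanishing oscillation.

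Section 2 collects auxiliary results. Theorems \ref{t1}, \ref{t2}, \ref{t3} and \ref{t4} are proved in Sections 3, 4, 5 and 6 respectively.

\section{Preliminary results}

\begin{lemma}\label{l1}
Let $H$ be uniformly continuous on $\rr^N$ and let $E$ be relatively open in $\oO$. Let $v,w\in C([0,T]\times\overline E)\cap C^{1,2}((0,T]\times E)$ satisfy
$$v_t-\Delta v-H(\nabla v)\le w_t-\Delta w-H(\nabla w)\ \mbox{ in }E,\qquad\partial_\nu v\le\partial_\nu w\ \mbox{ on }E\cap\partial\Omega.$$
If $v\le w$ at $t=0$ and on $\overline E\setminus E$, then $v\le w$.
\end{lemma}
\pf Let $\zeta=|x-x_*|^2$ with $x_*\in\Omega$, so that $\partial_\nu\zeta>0$. A positive maximum of $v-w-\eta\zeta-\eta't$ cannot lie on $\partial\Omega$. At an interior maximum $|\nabla v-\nabla w|\le C\eta$, and the equation gives a contradiction if $\eta$ is small in terms of $\eta'$. Let $\eta\to0$, then $\eta'\to0$.\epf

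Mollifying $F(|\xi|)$ and adding small constants, we get smooth, globally Lipschitz functions $H_n$ with
$$F(|\xi|)\le H_n(\xi)\le F(|\xi|)+1/n,$$
whose local H\"older norms are bounded uniformly in $n$. Let $u_n$ solve \eqref{P} with right-hand side $H_n(\nabla u_n)$. It is smooth up to the boundary for $t>0$ \cite{LSU}.

\begin{lemma}\label{l2}
Problem \eqref{P} has a unique solution $u$, and $u_n\to u$ in $C^{1,2}$ on compact subsets of $(0,\infty)\times\oO$. For $u$ and for each $u_n$, the Lipschitz constant in $x$ is nonincreasing in time, and
\begin{equation}\label{grad}
\Lambda(t)\le\big(M(s)-m(s)\big)(t-s)^{-1/2}\qquad\mbox{for }t>s\ge0 .
\end{equation}
\end{lemma}
\pf We use the two-point argument of \cite{AC}, with $s=0$. Let $v$ be a solution with any uniformly continuous right-hand side $H(\nabla v)$. Let $\varphi(t,r)$ be either $\sigma r$, where $\sigma$ is a Lipschitz constant of $v(0)$, or $(M(0)-m(0))\,{\rm erf}(r/(4\sqrt t))$. In both cases $\varphi_r\ge0$ and $\varphi_t=4\varphi_{rr}$. With $\zeta$ as above, suppose that
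$$v(t,x)-v(t,y)-\varphi(t,|x-y|)-\eta\zeta(x)-\eta\zeta(y)-\eta't$$
has a positive maximum. There $t>0$ and $x\ne y$, and both points are interior by convexity. Then $|\nabla v(x)-\nabla v(y)|\le C\eta$. Let $e=(x-y)/|x-y|$. Testing the Hessian with $(e,-e)$ and with the vectors $(e',e')$, $e'\perp e$, gives $\Delta v(x)-\Delta v(y)\le4\varphi_{rr}+C\eta$. This contradicts the equation if $\eta$ is small in terms of $\eta'$. Hence $v(t,x)-v(t,y)\le\varphi(t,|x-y|)$, which proves both gradient bounds.

Lemma \ref{l1} gives uniqueness, and also $|u_n-u_k|\le t/\min\{n,k\}$. By \eqref{grad} and the $L^q$ and Schauder estimates, $u_n$ converges in the stated sense to a solution.\epf

\begin{lemma}\label{l3}\cite[Lemma I.1]{Li}
If $v\in C^2(\oO)$ and $\partial_\nu v=0$ on $\partial\Omega$, then $\partial_\nu|\nabla v|^2\le0$ on $\partial\Omega$.
\end{lemma}

\begin{lemma}\label{l4}
Let $\psi=1-|x-x_*|^2/L^2$ and $k\ge0$. In the ball $B(x_*,L)$,
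$$\Delta(\psi^2)-k|\nabla(\psi^2)|\ge\frac2{L^2}-\Big(k^2+\frac{2(N+1)^2}{L^2}\Big)\psi^2 .$$
\end{lemma}
\pf We have $2k\psi|\nabla\psi|\le|\nabla\psi|^2+k^2\psi^2$ and $|\nabla\psi|^2=4(1-\psi)/L^2$. So the left-hand side is at least $4L^{-2}(1-(N+1)\psi)-k^2\psi^2$. Now use $2(N+1)\psi\le1+(N+1)^2\psi^2$.\epf

We identify radial functions of $y\in\rr^N$ with functions of $r=|y|$, and set
$$\cL=\Delta-\frac y{|y|}\cdot\nabla,\qquad d\varrho=e^{-|y|}dy .$$
Since $\phi'=-\kappa^2re^{\kappa r}$, a direct computation gives $\cL\phi=\Delta\phi+|\nabla\phi|=-\lambda_N\phi$.

\begin{lemma}\label{l5}
Let $N\ge2$, $0<\gamma<1/2$ and $\lambda_N<\lambda'<2(N+1)/(N+3)^2$. Let $Z$ be a strong solution of $Z_s=\cL Z$ in $(0,S]\times\rr^N$, $S\ge2$. Assume that $e^{-\gamma|y|}Z$ is bounded and that $|Z(1,y)|\le Ke^{\gamma|y|}$. Then
$$Z=\alpha_0+e^{-\lambda_Ns}(\alpha_1\phi+\alpha\cdot\nabla\phi)+\mathcal R,$$
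where $|\alpha_0|+|\alpha_1|+|\alpha|\le CK$, and $|\mathcal R|\le C(r)Ke^{-\lambda's}$ on $[2,S]\times B_r$ for each $r$. The constants do not depend on $S$. The coefficients are obtained by orthogonal projection of $Z(1)$ in $L^2(\varrho)$.
\end{lemma}
\pf The operator $-\cL$ is associated with the form $\int|\nabla f|^2d\varrho$ on $L^2(\varrho)$. Multiplication by $e^{-r/2}$ transforms it into $-\Delta+\frac14-\frac{N-1}{2r}$ on $L^2(\rr^N)$. The spectrum of this operator is classical \cite{Ni}. It consists of $[1/4,\infty)$ and of the eigenvalues
$$\frac14-\frac{(N-1)^2}{4(N-1+2j)^2},\qquad j=0,1,2,\dots$$
The first three are $0$, $\lambda_N$ and $2(N+1)/(N+3)^2$, and the first two have multiplicities $1$ and $N+1$. The corresponding eigenfunctions of $-\cL$ are $1$, and $\phi$ together with $\partial_i\phi=-\kappa^2y_ie^{\kappa r}$.

Since $\gamma<1/2$, interior estimates show that $Z$, $Z_s$, $\nabla Z$ and $D^2Z$ are square integrable for $ds\,d\varrho$ away from $s=0$. Hence $Z(s)=e^{(s-1)\cL}Z(1)$ for $s\ge1$. The spectral theorem bounds $\mathcal R$ in $L^2(\varrho)$, and interior estimates give the pointwise bound.\epf

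\section{Proof of Theorem \ref{t1}}

We shift time so that $t_0=0$ and $\mu_0$ is $\sigma$-Lipschitz. Let $v=u_n$ and $g=|\nabla v|$. Then $g\le\sigma$ by Lemma \ref{l2}, and therefore
\begin{equation}\label{low}
H_n(\nabla v)\ge F(g)\ge\beta g .
\end{equation}

\step{First step: ``A Bernstein lemma''.}

\begin{lemma}\label{l6}
Let $t_1>0$ and let $h(t,g)$ be smooth on $[t_1,\infty)\times[0,\sigma]$. Assume that $h_g(t,0)=0$, $h_{gg}>0$, $h\le\beta g$ and
\begin{equation}\label{h}
h_t\Big(\frac1{h_{gg}}+\frac{(N-1)g}{h_g}\Big)\le(\beta g-h)^2\qquad\mbox{for }g>0 .
\end{equation}
If $v_t\ge h(t,|\nabla v|)$ at time $t_1$, then this inequality holds for all $t\ge t_1$.
\end{lemma}
\pf The function $\xi\mapsto h(t,|\xi|)$ is $C^2$. Its Hessian $\mathcal H$ is positive definite, with eigenvalues $h_{gg}$ and $h_g/g$, so the bracket in \eqref{h} is $\tr\mathcal H^{-1}$. The functions $v_t$ and $\partial_iv$ are annihilated by $\mathcal P=\partial_t-\Delta-\nabla H_n(\nabla v)\cdot\nabla$. Hence $w=h(t,|\nabla v|)-v_t$ satisfies, by the Cauchy-Schwarz inequality,
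$$\mathcal Pw=h_t-\tr\big(\mathcal H\,(D^2v)^2\big)\le h_t-\frac{(\Delta v)^2}{\tr\mathcal H^{-1}} .$$
Where $w\ge0$, \eqref{low} gives $-\Delta v=H_n(\nabla v)-v_t\ge\beta g-h\ge0$. So $\mathcal Pw\le0$ there, by \eqref{h}. Moreover $\partial_\nu w\le0$ by Lemma \ref{l3}. The maximum principle gives $w\le0$.\epf

\step{Second step: ``The initial layer''.}
Let $t'>0$ and
$$h=\omega(t)(g^2-2\sigma^2),\qquad\omega(t)=\frac1\sigma\sqrt{\frac N{2(t-t')}} .$$
Then $\omega'=-\omega^3\sigma^2/N$ and $\tr\mathcal H^{-1}=N/(2\omega)$. The left-hand side of \eqref{h} equals $\frac12\omega^2\sigma^2(2\sigma^2-g^2)$, which is at most $h^2\le(\beta g-h)^2$. Since $h\to-\infty$ uniformly as $t\searrow t'$, the lemma applies. Letting $t'\to0$, we obtain
\begin{equation}\label{layer}
v_t\ge-\sigma\sqrt{2N/t}\qquad\mbox{for }t>0 .
\end{equation}

\step{Third step: ``Exponential decay''.}
Put
$$t_1=\beta^{-2},\qquad\theta=\frac{\sqrt N}{1+\sqrt N}\ge\frac12,\qquad\epsilon(t)=\sigma\Big(1+\frac{\sqrt{2N}}\theta\Big)e^{-\lambda_*\beta^2(t-t_1)} .$$
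We define $h$ through a parameter $y\ge0$:
$$g=\epsilon\,ye^y,\qquad h=\theta\beta\,\epsilon\,(y-1)e^y=\theta\beta(g-\epsilon e^y).$$
Then
$$h_g=\frac{\theta\beta y}{1+y},\qquad h_{gg}=\frac{\theta\beta}{\epsilon e^y(1+y)^3},\qquad h_t=\lambda_*\beta^2(gh_g-h)=\frac{\lambda_*\theta\beta^3\epsilon e^y}{1+y},$$
where the formula for $h_t$ comes from the homogeneity of $h$ in $(g,\epsilon)$. The two sides of \eqref{h} are
$$\lambda_*\beta^2\epsilon^2e^{2y}(N+2y+y^2)\qquad\mbox{and}\qquad\lambda_*\beta^2\epsilon^2e^{2y}(\sqrt N+y)^2 ,$$
so \eqref{h} holds. At time $t_1$, \eqref{layer} gives $h\le\theta\beta(\sigma-\epsilon)=-\sigma\beta\sqrt{2N}\le v_t$. Thus $v_t\ge h$ for $t\ge t_1$.

The convex function $h(t,\cdot)$ lies above its tangent at $y=1$, which is $\frac12\theta\beta(g-e\,\epsilon)$. Letting $n\to\infty$, we obtain \eqref{LY}.

Now let $t\ge t_1$ and $\tau=4d/\beta$. Travel along the segment from a maximum point of $u(t)$ to any point of $\oO$, during the time interval $[t,t+\tau]$. The speed is at most $\beta/4$, so \eqref{LY} gives
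$$m(t+\tau)\ge M(t)-C_N\sigma\beta^{-1}e^{-\lambda_*\beta^2t}.$$
Since $M$ is nonincreasing, \eqref{grad} yields $\Lambda(t+\tau+\beta^{-2})\le C_N\sigma e^{-\lambda_*\beta^2t}$. As $4\lambda_*\le1$, this is \eqref{dec} for times larger than $2\beta^{-2}+\tau$. For earlier times \eqref{dec} follows from $\Lambda\le\sigma$.

\step{Fourth step: ``Iteration''.}
Let $\beta_k=\rho^k\beta$. Let $\sigma_k$ be the largest $s\in(0,\sigma]$ with $b(s)\ge\beta_k$, or $\sigma_k=0$ if there is none. Then $\sigma_k\searrow0$, and $\beta_k\le b\le\rho\beta_k$ on $(\sigma_{k+1},\sigma_k]$. By \eqref{dec}, the time that $\Lambda$ needs to pass from $\sigma_k$ to a positive level $s\in[\sigma_{k+1},\sigma_k]$ is at most
$$\frac{\log(\sigma_k/s)+\beta_kd+\log C_N}{\lambda_*\beta_k^2}\le\frac{\rho^2}{\lambda_*}\int_s^{\sigma_k}\frac{ds'}{s'\,b(s')^2}+C_N\Big(\frac d{\beta_k}+\frac1{\beta_k^2}\Big).$$
We sum over $k$, down to a level $s<\Lambda(t)$, and let $s\to\Lambda(t)$. This gives \eqref{time}.\epf

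\section{Proof of Theorem \ref{t2}}

Under \eqref{I}, the right-hand side of \eqref{time} is bounded independently of $t$. This proves $i)$. Assume from now on that \eqref{I} fails.

\step{The symmetric case.}
Suppose that $\Omega$ is symmetric with respect to $\{x_1=0\}$, and let $\Omega^+=\Omega\cap\{x_1>0\}$. Set
$$z(t,x)=u(t,x_1,x')-u(t,-x_1,x').$$
Take any $\mu_0$ such that $z(0)\ge0$ and $z(0)\not\equiv0$ in $\Omega^+$. Since $F$ is nondecreasing and subadditive,
$$z_t-\Delta z+F(|\nabla z|)\ge0 .$$
Lemma \ref{l1} gives $z\ge0$ in $\Omega^+$.

Choose a ball $B(x_*,L)\Subset\Omega^+$ on whose closure $z(0)>0$, and let $\psi$ be as in Lemma \ref{l4}. Let $\omega(0)>0$ be small, and let $\omega$ solve
$$\omega'=-\Big(b(s)^2+\frac{2(N+1)^2}{L^2}\Big)\omega,\qquad s=\omega^{2/p}.$$
Since $\int_0ds/(sb(s)^2)=\infty$ and $b$ is nonincreasing, $\omega$ stays positive for all time. By \eqref{F}, $F(s)\le C\omega^2\le2\omega/L^2$. Moreover $F(\xi)\le b(s)\xi+F(s)$ for all $\xi\ge0$. So Lemma \ref{l4} with $k=b(s)$ shows that $\underline z=\omega\psi^2$ satisfies
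$$\underline z_t-\Delta\underline z+F(|\nabla\underline z|)\le F(s)-2\omega/L^2\le0 .$$
By Lemma \ref{l1}, $z(t,x_*)\ge\omega(t)>0$ for all $t$. Hence $T^*=\infty$.

\step{The general case.}
An interval is symmetric, so we may assume $N\ge2$. For almost every $\ell$,
\begin{equation}\label{db}
\frac d{d\ell}\,b(e^{-\ell})=(b-F')(e^{-\ell}).
\end{equation}
If the limit of $b-F'$ were positive, then $b(s)\ge c|\log s|$ near $0$ for some $c>0$, and \eqref{I} would hold. So the limit is zero.

If $b$ is unbounded, we apply Theorem \ref{t3} $i)$, whose proof does not use Theorem \ref{t2}. If $b$ is bounded, then $|u_t-\Delta u|\le C|\nabla u|$. By backward uniqueness \cite{BT}, a Neumann solution of this inequality that is constant at some time is constant at all earlier times. So $T^*=\infty$ for every nonconstant $\mu_0$.\epf

\section{Proof of Theorem \ref{t3}}

We show that $\Phi(s,y)=e^{-\lambda s}\phi(|y|)$, with $\lambda=\lambda_N$, is stable up to constants, multiples and translations. In $\Omega$ we centre this profile at a boundary point. Small errors then move the centre only along $\partial\Omega$, and the local geometry stays close to that of a half-space for all time.

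Fix $\gamma\in(\kappa,1/2)$ and put $W=\cosh(\gamma r)$. Then
\begin{equation}\label{W1}
|\phi|+(1+r)|\phi'|\le CW,\qquad\Delta W+|\nabla W|\le(N-1)W .
\end{equation}
As $r\to\infty$, $\cL W/W\to-\gamma(1-\gamma)<-\lambda$. So we can fix $\lambda'$ as in Lemma \ref{l5}, $\lambda''>\lambda'$ and $r_0\ge1$ such that
\begin{equation}\label{W2}
\cL W\le-\lambda''W\qquad\mbox{for }r\ge r_0 .
\end{equation}
We say that a function $f$ is \emph{$\eps$-trapped} if, at each point $y$ of its domain,
\begin{equation}\label{trap}
\phi(|y|)-\eps W(|y|)\le f(y)\le\phi(r)+\eps W(r)\qquad\mbox{for all }r\in[0,|y|].
\end{equation}
In particular $|f-\phi|\le\eps W$. The inequalities with $r<|y|$ prevent $f$ from rising again far from the origin.

We consider solutions of $U_s=\Delta U+G(|\nabla U|)$ in a domain $D$, in two settings.
\begin{itemize}
\item[(A)] $D=\rr^N$, $G(\xi)=\xi$, and $U$ is bounded. Here we put $\delta=0$.
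\item[(B)] $D=\beta(\Omega-x_0)$ with $x_0\in\partial\Omega$, $\partial_\nu U=0$ on $\partial D$, $G$ satisfies \eqref{F}, and for some $\delta>0$
\begin{equation}\label{G}
\beta\ge1/\delta,\qquad G(\xi)\le\xi+\delta\ \mbox{ for }\xi\ge0,\qquad G(\xi)\ge(1-\delta)\xi\ \mbox{ for }0\le\xi\le e^{\beta d}.
\end{equation}
\end{itemize}

\begin{prop}\label{p1}
There are $S\ge2$ and $K,\eps_0>0$, and for each $\eps\in(0,\eps_0]$ there is $\delta(\eps)>0$, with the following property. Assume {\rm(A)}, or {\rm(B)} with $\delta=\delta(\eps)$. If $U(0)$ is $\eps$-trapped, then
\begin{equation}\label{crude}
|U-\Phi|\le K\eps W\qquad\mbox{for }0\le s\le S .
\end{equation}
Moreover, there are $c'$, $A'$ and $y'$, with $y'\in\partial D$ in setting {\rm(B)}, such that $|c'|+|A'-1|+|y'|\le K\eps$ and the function
$$y\longmapsto e^{\lambda S}\,\frac{U(S,y'+y)-c'}{A'}$$
is $\eps/4$-trapped.
\end{prop}

\pf The number $S$ is fixed at the end. The constants $C_1,C_2,C_3$ will not depend on it. We always take $\delta$ small in terms of $\eps$ and $S$.

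In setting (B), convexity and smoothness give $0\le y\cdot\nu\le C\delta|y|^2$ on $\partial D$. There is also a ball $B(y_*,1)\subset D$ with $|y_*|=1$. The function
$$\zeta=1-(1+|y-y_*|^2)^{-1/2}$$
takes values in $[0,1]$, has bounded first and second derivatives, and satisfies $\partial_\nu\zeta\ge(1+|y-y_*|^2)^{-3/2}$.

\step{First step: ``Rough bounds''.}
Let $\omega(s)>0$ be bounded on $[0,S]$. The function $\Psi=\Phi-\omega W$ is radially decreasing, so $\partial_\nu\Psi\le0$. Its gradient is at most $CW$, which in setting (B) is less than $e^{\beta d}/2$ on $D$. By \eqref{G},
\begin{equation}\label{sub}
\Psi_s-\Delta\Psi-G(|\nabla\Psi|)\le-\omega'W+\omega\cL W+C\delta W .
\end{equation}
For $\omega=\eps e^{Ns}$ the right-hand side is negative, by \eqref{W1}.

Next let $\Psi=\Phi+\eps e^{Ns}W$. Then
$$\Psi_s-\Delta\Psi-G(|\nabla\Psi|)\ge\eps-\delta .$$
This function is radially increasing outside a ball depending only on $\eps$ and $S$, so $\partial_\nu\Psi\ge0$ there. Inside that ball, $\partial_\nu\Psi\ge-C(\eps,S)\delta$. Hence $\Psi+\eta\zeta$ is a supersolution, boundary condition included, for a suitable $\eta=O(\delta)$.

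Lemma \ref{l1} now gives
\begin{equation}\label{rough}
|U-\Phi|\le2\eps e^{Ns}W\qquad\mbox{for }0\le s\le S,
\end{equation}
which is \eqref{crude}. In setting (A) the same comparison works on large balls, because the barriers tend to $\mp\infty$.

\step{Second step: ``Linearization''.}
Suppose that no $\eps_0$ has the required property. Then there are $\eps_n\to0$ and counterexamples $U_n$, all in the same setting, with $\delta_n$ as small as we wish in terms of $\eps_n$. In setting (B) we rotate the axes so that $D_n$ tends to $\{y_N>0\}$. Let $Z_n=(U_n-\Phi)/\eps_n$.

By \eqref{rough}, \eqref{G} and local $L^q$ estimates up to the boundary, $\nabla U_n$ is locally bounded for $s>0$. Therefore, on compact sets,
$$\partial_sZ_n-\Delta Z_n=\frac{|\nabla\Phi+\eps_n\nabla Z_n|-|\nabla\Phi|}{\eps_n}+o(1).$$
The quotient is bounded by $|\nabla Z_n|$. The boundary data $\partial_\nu Z_n=-\eps_n^{-1}\partial_\nu\Phi$ are $O(\delta_n/\eps_n)$ in the local Lipschitz norm. Thus $Z_n$ is locally bounded in $W^{1,2}_q$ for every $q<\infty$. Along a subsequence, $Z_n$ and $\nabla Z_n$ converge locally uniformly for $s>0$, up to the boundary.

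Since $\nabla\Phi/|\nabla\Phi|=-y/|y|$, the limit $Z$ solves $Z_s=\cL Z$, and $|Z|\le2e^{Ns}W$. In setting (B) it satisfies the Neumann condition, and we extend it evenly in $y_N$. Lemma \ref{l5} gives
$$Z=\alpha_0+e^{-\lambda s}(\alpha_1\phi+\alpha\cdot\nabla\phi)+\mathcal R,\qquad|\alpha_0|+|\alpha_1|+|\alpha|\le C_1,$$
with $|\mathcal R|\le C_1e^{-\lambda's}$ on $[2,S]\times B_{r_0+1}$. In setting (B), $\alpha$ is tangent to the boundary, by evenness.

Choose $c'=\eps_n\alpha_0$, $A'=1+\eps_n\alpha_1$ and $y'=-\eps_n\alpha+o(\eps_n)$, with $y'\in\partial D_n$ in setting (B). Put
$$\tilde U(s,y)=\frac{U_n(s,y'+y)-c'}{A'},$$
and write $\eps,\delta$ for $\eps_n,\delta_n$. For $n$ large,
\begin{equation}\label{inner}
|\tilde U-\Phi|\le C_2\eps e^{-\lambda's}\ \mbox{ for }0\le s\le S,\ |y|\le r_0,\qquad\tilde U(0)\mbox{ is }C_2\eps\mbox{-trapped}.
\end{equation}
The first claim follows from the expansion of $Z$ when $s\ge2$, and from \eqref{rough} when $s\le2$. The second follows from \eqref{trap} and \eqref{W1}; for the upper bound, use \eqref{trap} with $(r-|y'|)_+$ in place of $r$.

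The function $\tilde U$ solves a problem of the same type, centred at $y'$, with nonlinearity $G(A'\xi)/A'$. This nonlinearity satisfies \eqref{G} with $2\delta$ and $e^{\beta d}/2$. We now take $\zeta$ relative to the new centre.

\step{Third step: ``The outer region''.}
Let $\omega=C_2\eps e^{-\lambda's}$. By \eqref{sub} and \eqref{W2}, $\Phi-\omega W$ is a subsolution in $\{|y|>r_0\}$. Together with \eqref{inner}, this gives
\begin{equation}\label{outlow}
\tilde U\ge\Phi-\omega W\qquad\mbox{everywhere, for }0\le s\le S .
\end{equation}

Let $\Psi(s,r)=e^{-\lambda s}\phi(r)+\omega W(r)$. By \eqref{W2},
\begin{equation}\label{strict}
\Psi_s-\cL\Psi\ge(\lambda''-\lambda')\,\omega(S)>0\qquad\mbox{for }r\ge r_0 .
\end{equation}
Also $\Psi_r(s,r_0)<0$ for small $\eps$, and $\Psi_r>0$ for $r$ larger than some $R=R(\eps,S)$. In setting (B), choose $\eta=O(\delta)$, $\eta>0$, such that $\partial_\nu(\Psi+\eta\zeta)>0$ on the part of the boundary where $|y|\le R$. We claim that
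\begin{equation}\label{outup}
\tilde U(s,y)\le\Psi(s,r)+\eta\zeta(y)\qquad\mbox{for }r_0\le r\le|y|,\ 0\le s\le S .
\end{equation}
Otherwise the difference has a positive maximum at some $(s,y,r)$. By \eqref{inner}, $s>0$ and $|y|>r_0$. The number $r$ minimizes $\Psi(s,\cdot)$ on $[r_0,|y|]$. Hence $r>r_0$ and $\Psi_r(s,r)\le0$, so $r\le R$. There are two cases.

If $r=|y|$, then $\Psi(\cdot,|\cdot|)+\eta\zeta$ touches $\tilde U$ from above, up to a constant. The point $y$ is interior by the choice of $\eta$. Since $\Psi_r\le0$, the equation gives
$$\Psi_s\le\tilde U_s\le\Delta\Psi+|\Psi_r|+C\eta+2\delta=\cL\Psi+C\eta+2\delta .$$

If $r<|y|$, then $\Psi_r=0\le\Psi_{rr}$, so $\cL\Psi\ge0$ at $(s,r)$. Now $\tilde U(s,\cdot)-\eta\zeta$ has a local maximum at $y$, which is interior because $\partial_\nu\zeta>0$. Again
$$\Psi_s\le\tilde U_s\le C\eta+2\delta\le\cL\Psi+C\eta+2\delta .$$

Both cases contradict \eqref{strict} when $\delta$ is small, so \eqref{outup} holds. In setting (A) we use $\zeta=(1+|y|^2)^{1/2}$, so that the maximum is attained, and then let $\eta\to0$.

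Finally we combine \eqref{inner}, \eqref{outlow} and \eqref{outup}, using for $r<r_0$ that $\phi$ is decreasing. We find that $e^{\lambda S}\tilde U(S)$ is $C_3\eps e^{-(\lambda'-\lambda)S}$-trapped, with $C_3=2C_2W(r_0)$. Fix $S\ge2$ such that $C_3e^{-(\lambda'-\lambda)S}\le1/4$, and put $K=2e^{NS}+C_1+1$. Then $U_n$ is not a counterexample for large $n$, a contradiction.\epf

We decrease $\eps_0$ so that $K\eps_0$ is small compared with $e^{-\lambda S}$ and with $\lambda S$.

\medskip
\noindent{\bf Proof of Theorem \ref{t3}:}\ 
$i)$ By \eqref{db}, the derivative of $\ell\mapsto b(e^{-\ell})$ tends to zero. Hence $b(s)=o(|\log s|)$, and for each $k>0$,
\begin{equation}\label{slow}
\frac{b(s')}{b(s)}\to1\quad\mbox{as }s\to0,\ \mbox{ uniformly for }|\log(s'/s)|\le k\,b(s).
\end{equation}
Given $t_j\ge0$, $x_j\in\partial\Omega$, $c_j\in\rr$ and $s_j>0$, put $\beta_j=b(s_j)$ and
$$U_j(s,y)=\frac{\beta_j}{s_j}\Big(u\big(t_j+s/\beta_j^2,\;x_j+y/\beta_j\big)-c_j\Big).$$
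This function solves the equation with $G(\xi)=\xi\,b(s_j\xi)/b(s_j)$. By \eqref{slow} and the monotonicity of $F$ and $b$, \eqref{G} holds for any given $\delta$ once $s_j$ is small.

Suppose that $U_j(0)$ is $\eps$-trapped, with $\eps\le\eps_0$, and that $s_j$ is small in terms of $\eps$. With $c',A',y'$ from Proposition \ref{p1}, define
$$t_{j+1}=t_j+\frac S{\beta_j^2},\quad x_{j+1}=x_j+\frac{y'}{\beta_j},\quad c_{j+1}=c_j+\frac{s_j}{\beta_j}c',\quad\frac{s_{j+1}}{b(s_{j+1})}=A'e^{-\lambda S}\frac{s_j}{\beta_j}.$$
The map $s\mapsto s/b(s)$ is continuous and increasing, so $s_{j+1}$ is well defined, and $A'e^{-\lambda S}s_j\le s_{j+1}<s_j$. By \eqref{slow}, $\rho=\beta_j/\beta_{j+1}\le1$ is close to $1$.

We have $U_{j+1}(0,y)=f(\rho y)$, where $f$ is $\eps/4$-trapped. The lower bound in \eqref{trap} survives this dilation, since $\phi$ decreases and $W$ increases. For the upper bound, \eqref{W1} gives $\phi(\rho r)\le\phi(r)+C(1-\rho)W(r)$. Hence $U_{j+1}(0)$ is $\eps/2$-trapped.

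Now take $t_0=0$, $c_0=0$, any $x_0\in\partial\Omega$, and $s_0$ small in terms of $\eps_0$. The data for which $U_0(0)$ is $\eps_0$-trapped contain a neighbourhood in $C(\oO)$ of
$$(s_0/\beta_0)\,\phi(\beta_0|x-x_0|).$$
For such data the construction continues for all $j$, and $s_j/\beta_j$ decreases geometrically. So $s_j\to0$, and we may halve $\eps$ infinitely many times. Thus we can carry out the construction with parameters $\eps_j\to0$. It follows that $\log(s_j/s_{j+1})\to\lambda S$, and
\begin{equation}\label{sum}
\int_{s_{j+1}}^{s_j}\frac{ds}{s\,b(s)^2}=(\lambda+o(1))(t_{j+1}-t_j).
\end{equation}

Let $j\ge1$ and $t\in[t_j,t_{j+1}]$. By \eqref{crude}, the oscillation of $U_j$ on the unit ball is bounded below, so $\Lambda(t)\ge s_j/C$. The oscillation of $U_{j-1}(0)$ is at most $Ce^{\beta_{j-1}d}$, so \eqref{grad} gives $\Lambda(t)\le Cs_{j-1}e^{\beta_{j-1}d}$. Therefore $|\log(\Lambda(t)/s_j)|\le C\beta_j$. With \eqref{slow} we get
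\begin{equation}\label{err}
\Lambda(t)\to0,\qquad\frac{b(\Lambda(t))}{\beta_j}\to1,\qquad\Big|\int_{s_j}^{\Lambda(t)}\frac{ds}{s\,b(s)^2}\Big|\le\frac C{\beta_j}.
\end{equation}
Thus $T^*=\lim t_j$. By \eqref{sum}, this limit is finite if and only if \eqref{I} holds.

If \eqref{I} fails, the decay law follows by summing \eqref{sum} and using \eqref{err}. If \eqref{I} holds, \eqref{slow} shows that $\beta_j\int_0^{s_j}ds/(sb(s)^2)\to\infty$. So the error in \eqref{err} and the length $t_{j+1}-t_j$ are again negligible, and the decay law follows.

Finally, $|c_{j+1}-c_j|\le K\eps_js_j/\beta_j$. Hence $c_j$ converges, its limit $c$ is the limit of $u$, and $c-c_j=o(s_j/\beta_j)$. The convergence to $\phi$ follows from \eqref{crude} and \eqref{err}, with $x(t)=x_j$ on $[t_j,t_{j+1})$.

$ii)$ Here $\beta_j=a$ and $G(\xi)=\xi$. Fix $\eps\le\eps_0$. If $a\ge1/\delta(\eps)$, the construction continues for all $j$ with this value of $\eps$. We have $t_j=jS/a^2$ and $|\log(s_j/s_{j+1})-\lambda S|\le2K\eps$. As above, $\log(\Lambda(t)/s_j)$ is bounded for $t\in[t_j,t_{j+1}]$, $j\ge1$. It suffices to take $\eps$ small in terms of $\eta$.\epf

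\section{Proof of Theorem \ref{t4}}

By Proposition \ref{p1}, it is essentially enough to show that the normalized solution approaches $\phi$ along one sequence of times. Let $\mu_0$ be supported in $B_R$, and write $\hat x=x/|x|$.

\step{First step: ``Reflections''.}
For a unit vector $e$ and $\ell\in\rr$, set
$$H_{e,\ell}=\{x\cdot e<\ell\},\qquad z_{e,\ell}[f](x)=f(x)-f\big(x+2(\ell-x\cdot e)e\big).$$
Let $\cM$ be the set of $f\in C^1(\rr^N)$ such that $z_{e,\ell}[f]\ge0$ in $H_{e,\ell}$ for all $e$ and all $\ell\ge R$. If $f\in\cM$, then $\partial_ef(x)\le0$ whenever $x\cdot e\ge R$. Hence, for $|x|>R$,
\begin{equation}\label{angle}
\nabla f(x)\mbox{ is zero or makes an angle at most }\arcsin(R/|x|)\mbox{ with }-x .
\end{equation}
Suppose that $f\in\cM$ does not depend on $x\cdot e$. Then $\nabla f$ is orthogonal to $e$ and constant on lines parallel to $e$. Applying \eqref{angle} far out on such a line, we see that $f$ is constant.

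If $U$ solves the equation, then $U$ and $z_{e,\ell}[U]$ solve linear equations
\begin{equation}\label{lin}
v_t=\Delta v+V\cdot\nabla v,\qquad|V|\le1 .
\end{equation}
For $U$ we take $V=\nabla U/|\nabla U|$. For $z_{e,\ell}[U]$ we take $V=(\xi_1+\xi_2)/(|\xi_1|+|\xi_2|)$, where $\xi_1,\xi_2$ are the gradients of $U$ and of its mirror image. We put $V=-\hat x$ where the denominator vanishes.

By the maximum principle, $u(t)\in\cM$ for $t>0$. If all time slices of $U$ are in $\cM$ and $|\ell|\le2R$, then \eqref{angle} gives
\begin{equation}\label{V}
|V+\hat x|\le C/|x|,\qquad|V\cdot\hat x+1|\le C/|x|^2\qquad\mbox{for }|x|\ge10R .
\end{equation}

\step{Second step: ``A lower bound for the decay''.}
Let $z=z_{e_1,2R}[u]$. By the strong maximum principle, $z>0$ in $H_{e_1,2R}$ for $t>0$. Let $L\ge10R$, let $B=B(-2Le_1,L)$, and let $\psi$ be the function of Lemma \ref{l4} for this ball. Put $\chi=e^{|x|/2}\psi^2$. By \eqref{V} and Lemma \ref{l4} with $k=C/L$, in $B$ we have
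\begin{align*}
\Delta\chi+V\cdot\nabla\chi&=e^{|x|/2}\Big[\Delta(\psi^2)+(V+\hat x)\cdot\nabla(\psi^2)+\Big(\frac14+\frac{N-1}{2|x|}+\frac{V\cdot\hat x}2\Big)\psi^2\Big]\\
&\ge\Big(-\frac14+\frac{N-1}{6L}-\frac C{L^2}\Big)\chi .
\end{align*}
Since $N\ge2$, we can fix $L$ so that the right-hand side is at least $-\lambda_1\chi$, with $0<\lambda_1<1/4$. By comparison in $B$,
\begin{equation}\label{Pt}
P(t)=\inf_B\frac{z(t)}\chi>0,\qquad e^{\lambda_1t}P(t)\mbox{ is nondecreasing for }t>0 .
\end{equation}
Choose $\gamma_1\in(\kappa,1/2)$ and $\lambda_2$ with $\lambda_1<\lambda_2<\gamma_1(1-\gamma_1)$, and let $W_1=\cosh(\gamma_1|x|)$. By \eqref{V}, there is $r_1$ such that, for all the drifts above,
\begin{equation}\label{far}
\Delta W_1+V\cdot\nabla W_1\le-\lambda_2W_1\qquad\mbox{for }|x|\ge r_1 .
\end{equation}

\step{Third step: ``Compactness''.}
Let $J(t)=\sup_x|u(t,x)-u(t,0)|/W_1(x)$. We claim that
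\begin{equation}\label{JP}
J(t)\le CP(t)\qquad\mbox{for }t\ge1 .
\end{equation}
If not, there are $t_n\to\infty$ such that $J/P$ attains its maximum over $[1,t_n]$ at $t_n$, and $J(t_n)/P(t_n)\to\infty$. By \eqref{Pt},
$$J(t_n+s)\le e^{-\lambda_1s}J(t_n)\qquad\mbox{for }1-t_n\le s\le0 .$$
Comparison and \eqref{W1} give $|u(t+\tau,\cdot)-u(t,0)|\le e^{N\tau}J(t)W_1$. Summing over unit time intervals, we see that
$$U_n(s,x)=\frac{u(t_n+s,x)-u(t_n,0)}{J(t_n)}\qquad\mbox{satisfies}\qquad|U_n|\le Ce^{-\lambda_1s}W_1 .$$
A subsequence converges locally to a solution $U$ on $(-\infty,0]\times\rr^N$, with slices in $\cM$.

Since $P(t_n)/J(t_n)\to0$, the nonnegative function $z_{e_1,2R}[U]$ vanishes at some point of $\{0\}\times\overline B$. By the strong maximum principle it vanishes identically, so $U$ is symmetric about $\{x_1=2R\}$. For $\ell\in[R,3R]$, the inequality $z_{e_1,4R-\ell}[U]\ge0$ then becomes $z_{e_1,\ell}[U]\le0$ in $H_{e_1,\ell}$. So $U$ is symmetric about all the planes $\{x_1=\ell\}$, $\ell\in[R,3R]$, and does not depend on $x_1$. By the first step and the equation, $U\equiv U(0,0)=0$.

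Now fix $\tau>0$. We have $U_n\to0$ on $[-\tau,0]\times B_{r_1}$. By \eqref{far} and comparison outside $B_{r_1}$,
$$1=\sup_x\frac{|U_n(0,x)|}{W_1(x)}\le Ce^{-(\lambda_2-\lambda_1)\tau}+o(1).$$
This is impossible for large $\tau$, and \eqref{JP} is proved.

Let $\osc f$ be the oscillation of $f$ on a fixed ball containing $B$ and its mirror image. Since $P\le C\osc u\le CJ$, \eqref{Pt} and \eqref{JP} give
\begin{equation}\label{doub}
J(t)\le C\osc u(t),\qquad\osc u(t+\tau)\ge C^{-1}e^{-\lambda_1\tau}\osc u(t)\qquad(t\ge1,\ \tau\ge0).
\end{equation}
Put $[f]=(f-f(0))/\osc f$. Let $\cK$ be the set of locally uniform limits of $[u(t)]$ as $t\to\infty$. By \eqref{doub} and interior estimates, $\cK$ is a nonempty compact subset of $\cM$. Its elements are nonconstant and bounded by $CW_1$.

For $f\in\cK$, let $U$ be the solution with data $f$ and at most exponential growth, and set $\cS_\tau f=[U(\tau)]$. The difference of two solutions solves an equation of the form \eqref{lin}. So $\cS_\tau$ is a continuous semiflow on $\cK$, and \eqref{doub} gives $\osc U(\tau)\ge C^{-1}e^{-\lambda_1\tau}$. Choose a minimal nonempty compact forward invariant set $\cK_0\subset\cK$. By minimality, $\cS_\tau\cK_0=\cK_0$ for all $\tau$.

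\step{Fourth step: ``Moving planes''.}
Fix $e$. Let $\ell^*=\ell^*(e)$ be the infimum of those $\ell$ such that $z_{e,\ell'}[f]\ge0$ in $H_{e,\ell'}$ for all $\ell'\ge\ell$ and all $f\in\cK_0$. Then $\ell^*\le R$. Also $\ell^*\ge-R$, since otherwise the elements of $\cK_0$ would have an interval of planes of symmetry and would be constant.

Suppose that no element of $\cK_0$ is symmetric about $\{x\cdot e=\ell^*\}$. Since $\cK_0=\cS_1\cK_0$, the strong maximum principle gives $z_{e,\ell^*}[f]>0$ in $H_{e,\ell^*}$ for all $f\in\cK_0$. Let $\delta>0$ be small. By compactness, for all $\ell$ close enough to $\ell^*$ and all $f\in\cK_0$,
$$z_{e,\ell}[f]\ge0\qquad\mbox{on }\Gamma=\{|x|\le r_1,\ x\cdot e\le\ell-\delta\}.$$
Put $E=\exp(-(\ell-x\cdot e)/\sqrt\delta)$ and $\Theta=(2-E)W_1$. In $H_{e,\ell}$,
$$\Delta\Theta+V\cdot\nabla\Theta\le(2-E)(\Delta W_1+V\cdot\nabla W_1)-\Big(\frac1\delta-\frac2{\sqrt\delta}\Big)EW_1 .$$
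For $|x|\ge r_1$ this is at most $-\lambda_2\Theta$, by \eqref{far}. The same bound holds in the strip $\ell-\delta\le x\cdot e\le\ell$ if $\delta$ is small, because $E\ge1/e$ there.

Comparison in $H_{e,\ell}\setminus\Gamma$ therefore gives $z_{e,\ell}[U(\tau)]\ge-Ce^{-\lambda_2\tau}\Theta$ for every solution starting in $\cK_0$. Dividing by $\osc U(\tau)$,
$$z_{e,\ell}[\cS_\tau f]\ge-Ce^{-(\lambda_2-\lambda_1)\tau}W_1\qquad\mbox{in }H_{e,\ell},\quad f\in\cK_0 .$$
Since $\cS_\tau\cK_0=\cK_0$, we may let $\tau\to\infty$. We get $z_{e,\ell}[f]\ge0$ for all $f\in\cK_0$ and all $\ell$ near $\ell^*$. This contradicts the definition of $\ell^*$.

So some element of $\cK_0$ is symmetric about $\{x\cdot e=\ell^*\}$. Such elements form a closed forward invariant set, so by minimality all elements are symmetric. They are also nonincreasing in the direction $e$ beyond this plane.

Let $x_1$ now denote the common point of the planes corresponding to $e_1,\dots,e_N$. Each $f\in\cK_0$ is even about $x_1$. If the plane corresponding to some $e$ missed $x_1$, then $f$ would have two parallel planes of symmetry. Being periodic and eventually monotone in the direction $e$, it would not depend on $x\cdot e$, and so it would be constant. Hence every $f\in\cK_0$ is radially symmetric and nonincreasing about $x_1$.

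\step{Fifth step: ``Convergence''.}
In the variable $y=x-x_1$, a solution $U$ starting in $\cK_0$ solves $U_s=\cL U$. Moreover
$$\lambda_N\int U(1)\,\phi\,d\varrho=\int U_r(1)\,\phi'\,d\varrho>0 .$$
So Lemma \ref{l5} applies with $\alpha_1>0$ and $\alpha=0$. It shows that $[\phi(|\cdot-x_1|)]\in\cK_0\subset\cK$. Thus there are $t_n\to\infty$, $c_n\in\rr$ and $A_n>0$ such that
$$f_n(y)=\frac{u(t_n,x_1+y)-c_n}{A_n}\longrightarrow\phi(|y|)$$
locally uniformly, with $|f_n|\le CW_1$.

We apply Section 5 with $\gamma\in(\gamma_1,1/2)$, and check that $f_n$ is $\eps_0$-trapped for large $n$. The lower bound in \eqref{trap} holds because $W_1=o(W)$ at infinity. For the upper bound, choose $r_2$ so large that $\phi+\eps_0W\ge2$ on $[r_2,\infty)$. By \eqref{angle}, we may also assume that $f_n$ is nonincreasing along rays outside $B_{r_2}$. Then
$$f_n(y)\le\phi(\min\{|y|,r_2\})+o(1)$$
uniformly in $y$, and the upper bound follows.

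Fix such an $n$, and iterate Proposition \ref{p1} in setting (A) with $\eps=4^{-j}\eps_0$. We obtain $\bar x_j$, $\bar c_j$ and $\bar A_j>0$ such that
$$u(t_n+jS+s,\bar x_j+y)=\bar c_j+\bar A_je^{-\lambda_NjS}\Big(\Phi(s,y)+O\big(4^{-j}W(y)\big)\Big),\qquad0\le s\le S,$$
and
$$|\bar x_{j+1}-\bar x_j|+\Big|\frac{\bar A_{j+1}}{\bar A_j}-1\Big|+\frac{|\bar c_{j+1}-\bar c_j|}{\bar A_je^{-\lambda_NjS}}\le K4^{-j}\eps_0 .$$
Hence $\bar x_j$ tends to a point $x_0$, $\bar A_j$ tends to a positive limit, and $\bar c_j=c+o(e^{-\lambda_NjS})$ for some $c\in\rr$. The theorem follows, with $A=e^{\lambda_Nt_n}\lim\bar A_j$.\epf

\end{document}
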